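\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathrm M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mtx}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title{Linear Maps between Matrix Spaces that Carry Rank $k$ to Rank $h$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the linear maps from $m\times n$ matrices to $p\times q$ matrices over an algebraically closed field that send every matrix of rank $k$ to a matrix of rank $h$, for all $k$ and $h$ with $\min\{m,n\}\ge h+2$. Such a map is a sum of $a$ maps $X\mapsto MXN$, $b$ maps $X\mapsto MX^\top N$, and a map supported on $c$ rows and $d$ columns, where $h=(a+b)k+c+d$. The size bound cannot be lowered in general. For $h\le k$ in characteristic zero, we give the full list in every size except $m=n=k=h$; the only new form comes from the exterior product. We also classify rank-$k$ preservers over every field with more than $k$ elements when $\max\{m,n\}\ge2k$. The proofs rest on two criteria, valid in every rank, for a space of matrices of bounded rank to be a compression space.
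\end{abstract}

\maketitle

\section{Introduction}

A linear preserver problem asks for the linear maps on a matrix space that respect a given property; see \cite{LiPierce}. Preservation of rank is among the oldest of these problems, and many others reduce to it. In its general form it has two parameters: given $k$ and $h$, which linear maps send every matrix of rank $k$ to a matrix of rank $h$?

For operators on one matrix space and $h=k$, the expected answer is a \emph{standard map}
\[
X\longmapsto MXN\qquad\text{or}\qquad X\longmapsto MX^\top N.
\]
This was proved for $k=1$ by Marcus and Moyls \cite{MM}, for every $k$ over the complex field by Beasley \cite{Beasley}, and for invertible operators over fields with at least four elements by Beasley and Laffey \cite{BL}.

Other maps appear when the source and target may differ. Li, Rodman, and \v Semrl \cite{LRS} studied maps from one rank set into another in this setting and settled $k=h=1$. Huang and Tsai \cite{HT} settled $k=h=2$ over fields with at least five elements. By work of Loewy \cite{Loewy} and Huang \cite{Huang}, a rank-$k$ preserver over a field with more than two elements is standard or has an image consisting of matrices of rank at most $k$. The difficulty lies in the second case, since spaces of matrices of bounded rank have been classified only up to rank four \cite{Atkinson,EH,HL}. Huang used that classification to treat complex rank-four preservers. For general $k$, he showed that a preserver is standard or is supported on $k$ rows and columns in total once $|\F|>k$ and the source has a side longer than $k\binom{k+1}{2}$.

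Throughout, $\F$ is a field and $\K$ is an algebraically closed field, of any characteristic unless stated otherwise. We write $\M_{m,n}$ for the space of $m\times n$ matrices over the field in use, and $\M_n=\M_{n,n}$. Let $h\ge1$ and $1\le k\le\min\{m,n\}$. A linear map $\phi:\M_{m,n}\to\M_{p,q}$ is a \emph{$(k,h)$-preserver} if
\[
\rank X=k\quad\Longrightarrow\quad\rank\phi(X)=h.
\]
A \emph{rank-$k$ preserver} is a $(k,k)$-preserver.

We prove three classification theorems. The principal one, Theorem~\ref{thm:main}, describes the $(k,h)$-preservers over $\K$ for all $k$ and $h$ when $\min\{m,n\}\ge h+2$. Each is a sum of standard maps and of maps with a fixed row or column, with no cancellation: the ranks of the terms add up to exactly $h$. Terms of the same four kinds occur in the work of Efremenko, Garg, Oliveira, and Wigderson \cite{EGOW} on maps that send rank-one tensors to matrices of low rank, where the ranks are controlled up to a constant factor.

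Theorem~\ref{thm:low} treats $h\le k$ in every size except $m=n=k=h$. In particular, it gives all complex rank-$k$ preservers on $\M_{m,n}$ for $(m,n)\ne(k,k)$, and it replaces Huang's cubic bound by the optimal bound $k+1$. Theorem~\ref{thm:field} gives the bound $2k-1$ over every field with more than $k$ elements.

The proofs use no classification of spaces of bounded rank. Instead we show that such a space is a compression space unless its rank drops on a large set. Precisely, if the largest rank is $r$ and the space is not a compression space, then the rank drops on an entire subspace of codimension at most $2r-1$ (Theorem~\ref{thm:robust}). Over $\K$, it also drops somewhere on every pencil in a subspace of codimension at most $r$ (Theorem~\ref{thm:pencil}). The second statement applies to preservers because the determinant stays irreducible on subspaces of small codimension.

Two cases remain open. We do not classify the rank-$k$ preservers on $\M_k$ for $k\ge5$, and for $h>k$ we treat only algebraically closed fields.

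Section~2 proves the two compression criteria. Section~3 records the known results that we use. Section~4 states the classifications and gives examples, followed by auxiliary lemmas and the proofs.

\section{Compression criteria for spaces of bounded rank}

Let $U,A,B$ be finite-dimensional spaces over $\F$, and let $\phi:U\to\Hom(A,B)$ be linear. Its \emph{upper rank} $r$ is the largest rank of $\phi(X)$. In this section $|\F|>r$. A form of degree $r+1$ that vanishes at all points over $\F$ is then the zero polynomial, so the upper rank is unchanged by field extension.

We call $X\in U$ \emph{regular} if $\rank\phi(X)=r$. A \emph{pencil} is a two-dimensional subspace, and it is regular if all its nonzero elements are. For subspaces $T\subseteq U$ and $A'\subseteq A$, let $\phi(T)A'$ be the span of the vectors $\phi(X)x$ with $X\in T$ and $x\in A'$.

A \emph{compression pair} on $T$ consists of subspaces $A_1\subseteq A$ and $B_1\subseteq B$ such that
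\[
\phi(T)A_1\subseteq B_1,\qquad \codim A_1+\dim B_1=r.
\]
Comparing ranks, we see that every regular $X\in T$ satisfies
\begin{equation}\label{eq:tight}
\phi(X)A_1=B_1,\qquad \phi(X)^{-1}(B_1)=A_1.
\end{equation}
The transposed map $\phi^\top:X\mapsto\phi(X)^\top$ has the compression pair $(B_1^\perp,A_1^\perp)$ on $T$. We call $\phi$ a \emph{compression} if it has a compression pair on $U$. Every map of upper rank one is a compression.

The first lemma is due to Flanders \cite{Flanders} and Atkinson \cite{Atkinson}.

\begin{lemma}\label{lem:flanders}
Let $X$ be regular, and let $x\in A$ and $\lambda\in B^*$ satisfy $\phi(X)x=0$ and $\lambda\phi(X)=0$. Then $\lambda\phi(Y)x=0$ for all $Y\in U$. Moreover, if $\phi(Y)x=\phi(X)y$, then $\lambda\phi(Y)y=0$.
\end{lemma}

\begin{proof}
Choose bases with $\phi(X)=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$, and write $\phi(Y)=(Y_{ij})$ in the corresponding blocks. The matrix $\phi(X)+t\phi(Y)$ has rank $r$ over $\F(t)$, so its Schur complement
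\[
tY_{22}-t^2Y_{21}(I+tY_{11})^{-1}Y_{12}
\]
is zero. Hence $Y_{22}=0$ and $Y_{21}Y_{12}=0$, which are the two assertions.
\end{proof}

The next reduction is of a kind used in the theory of primitive and locally linearly dependent spaces \cite{Atkinson,dSPlld}. What matters here is that the rank falls by exactly the codimension of the subspace.

\begin{lemma}\label{lem:step}
Let $X_0$ be regular and $x\in\ker\phi(X_0)$. Put
\[
B'=\phi(U)x,\qquad t=\dim B',\qquad T=\{X\in U:\phi(X)x=0\}.
\]
Then $\codim T=t$, and the induced map $\bar\phi:T\to\Hom(A,B/B')$ has upper rank $r-t$. Every element of $T$ that is regular for $\phi$ is regular for $\bar\phi$.
\end{lemma}

\begin{proof}
The codimension is clear. If $X\in T$ is regular, then $B'\subseteq\Ima\phi(X)$ by Lemma~\ref{lem:flanders}, so $\rank\bar\phi(X)=r-t$. This also holds over the algebraic closure. There the regular elements are dense in $T$, because $X_0\in T$.
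\end{proof}

\begin{theorem}\label{thm:robust}
Let $|\F|>r\ge1$. If every subspace of $U$ of codimension at most $2r-1$ contains a regular element, then $\phi$ is a compression.
\end{theorem}

\begin{proof}
We use induction on $r$. Fix a regular $X_0$, and put $A_0=\ker\phi(X_0)$ and $B_0=\Ima\phi(X_0)$. If $\phi(U)A_0=0$ or $\phi(U)A\subseteq B_0$, we are done. Otherwise there are $x\in A_0$ and $\lambda\in B_0^\perp$ such that
\[
T=\{X:\phi(X)x=0\},\qquad T'=\{X:\lambda\phi(X)=0\}
\]
have positive codimensions $t$ and $t'$. Lemma~\ref{lem:step}, applied to $\phi$ and $\phi^\top$, gives $t,t'\le r$.

Suppose that $t<r$. A subspace of $T$ of codimension at most $2(r-t)-1$ has codimension at most $2r-1$ in $U$. By induction, the map $\bar\phi$ of Lemma~\ref{lem:step} is a compression. Hence $\phi$ has a compression pair $(A_1,B_1)$ on $T$. For $y\in A_1$ and $\mu\in B_1^\perp$, the subspace
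\[
\{X\in T:\phi(X)y=0,\ \mu\phi(X)=0\}
\]
has codimension at most $t+\dim B_1+\codim A_1\le2r-1$ in $U$. It therefore contains a regular element, and Lemma~\ref{lem:flanders} gives $\mu\phi(U)y=0$. Thus $\phi(U)A_1\subseteq B_1$. The case $t'<r$ follows by transposition.

It remains to exclude $t=t'=r$. In this case $\phi(U)x=B_0$, and Lemma~\ref{lem:step} gives $\phi(T)A\subseteq B_0$. Hence $T\subseteq T'$, and so $T=T'$. By transposition, $\phi(T)A_0=0$. The rule
\[
J(\phi(Y)x)=\lambda\phi(Y)\qquad(Y\in U)
\]
now defines an isomorphism $J:B_0\to A_0^\perp$. Fix $y\notin A_0$, and let $H$ be the hyperplane $\{\beta\in B_0:J(\beta)(y)=0\}$. The second assertion of Lemma~\ref{lem:flanders} says that $\phi(X)y\in H$ for every regular $X\in T$. Such elements span $T$: since $|\F|>r$, for any $X\in T$ some $X+sX_0$ is regular. Consequently $\{X\in T:\phi(X)y=0\}$ has codimension at most $r+(r-1)$ in $U$. Its elements annihilate $A_0+\F y$ under $\phi$, so none is regular. This is a contradiction.
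\end{proof}

Over an algebraically closed field, pencils allow us to halve the codimension.

\begin{lemma}\label{lem:line}
Let $\Pi$ be a pencil over $\K$, and let $C:\Pi\to\Hom(A,B)$ be linear, with $C(X)$ injective for all $X\ne0$.
\begin{enumerate}
\item No nonzero vector belongs to $\Ima C(X)$ for all $X\ne0$.
\item If $\sigma:\Pi\to B$ is linear and $\sigma(X)\in\Ima C(X)$ for all $X$, then $\sigma(X)=C(X)y$ for a fixed $y\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the unique preimage under $C(X)$ is a morphism $\Pi\setminus\{0\}\to A$, and hence is a polynomial map. It is homogeneous of degree $-1$ in (1) and of degree $0$ in (2).
\end{proof}

\begin{lemma}\label{lem:strip}
Let $\F=\K$, and let $X_0$ be regular. There is a subspace $T\ni X_0$ with a compression pair $(A_1,B_1)$ such that $\codim T=\dim B_1$. For each $\lambda\in B_1^\perp$, the subspace
\[
T_\lambda=\{X\in T:\lambda\phi(X)=0\}
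\]
has codimension at most $r$ in $U$. If $T_\lambda$ contains a regular pencil, then $\lambda\phi(U)A_1=0$.
\end{lemma}

\begin{proof}
Consider pairs $(T,B_1)$ such that $X_0\in T$, $\codim T=\dim B_1$, and the induced map $\bar\phi:T\to\Hom(A,B/B_1)$ has upper rank $r-\dim B_1$, attained at $X_0$. The pair $(U,0)$ qualifies. Choose one with $\dim B_1$ maximal, and put $A_1=\ker\bar\phi(X_0)$. If $\bar\phi(T)x\ne0$ for some $x\in A_1$, then Lemma~\ref{lem:step} produces a pair with larger $B_1$. Hence $(A_1,B_1)$ is a compression pair on $T$.

For $X\in T$ we have $\lambda\phi(X)\in A_1^\perp$. Therefore $\codim T_\lambda\le\dim B_1+\codim A_1=r$.

Let $\Pi\subseteq T_\lambda$ be a regular pencil, and fix $Y\in U$. By \eqref{eq:tight}, the restriction $R(X):A_1\to B_1$ of $\phi(X)$ is onto for nonzero $X\in\Pi$. By Lemma~\ref{lem:flanders}, the functional $\lambda\phi(Y)|_{A_1}$ vanishes on $\ker R(X)$. It thus lies in the image of each of the injective maps $R(X)^\top$, and it is zero by Lemma~\ref{lem:line}(1).
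\end{proof}

Applying the lemma to all $\lambda\in B_1^\perp$ gives the second criterion.

\begin{theorem}\label{thm:pencil}
Let $\F=\K$. If every subspace of $U$ of codimension at most $r$ contains a regular pencil, then $\phi$ is a compression.\qed
\end{theorem}

When every nonzero element of $U$ is regular, the hypothesis says that $\dim U\ge r+2$. This case is a known consequence of Sato's splitting theorem for uniform vector bundles \cite{Sato}; compare \cite{EH}. Theorem~\ref{thm:pencil} allows the rank to drop in codimension two, and this is what we need.

\section{Known results on rank conditions}

The first result is due to Loewy \cite{Loewy} over algebraically closed fields. We quote it from \cite[Theorem~1.1 and Corollary~3.4]{Huang}.

\begin{theorem}[Loewy, Huang]\label{thm:LH}
Suppose that $k=1$ or $|\F|>2$. Let $\phi:\M_{m,n}\to\M_{p,q}$ be linear, with $\rank\phi(X)\le k$ whenever $\rank X=k$. Then $\phi$ is standard or has upper rank at most $k$.
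\end{theorem}

The second is a consequence of Flanders's dimension bound; see \cite[Corollary~4]{dSPrank} for arbitrary fields.

\begin{theorem}[Flanders, de Seguins Pazzis]\label{thm:large}
A subspace of $\M_{m,n}$ of codimension less than $\max\{m,n\}$ contains a matrix of rank $k$ for each $1\le k\le\min\{m,n\}$.
\end{theorem}

The third is used only to identify form (4) in Theorem~\ref{thm:low}. A vector bundle on a projective space is \emph{uniform} if its restrictions to all lines have the same splitting type. The theorem is proved over the complex field in \cite{EHS} and extends by the Lefschetz principle.

\begin{theorem}[Elencwajg, Hirschowitz, Schneider]\label{thm:EHS}
Over an algebraically closed field of characteristic zero, a uniform bundle of rank $r$ on $\PP^r$ is a sum of line bundles or a twist of the tangent or cotangent bundle.
\end{theorem}

\section{Maps carrying rank $k$ to rank $h$}

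\subsection{The classification of $(k,h)$-preservers}

\begin{theorem}\label{thm:main}
Let $\min\{m,n\}\ge h+2$. A linear map $\phi:\M_{m,n}(\K)\to\M_{p,q}(\K)$ is a $(k,h)$-preserver if and only if there are integers $a,b,c,d\ge0$ with
\[
h=(a+b)k+c+d
\]
and a representation
\begin{equation}\label{eq:form}
\phi(X)=\sum_{i=1}^aM_iXN_i+\sum_{j=1}^bM_j'X^\top N_j'+R\,\eta(X)^\top+\delta(X)S^\top
\end{equation}
with the following properties.
\begin{enumerate}
\item The matrices $M_i,N_i,M_j',N_j'$, $R\in\M_{p,c}$, and $S\in\M_{q,d}$ are constant. The maps $\eta:\M_{m,n}\to\M_{q,c}$ and $\delta:\M_{m,n}\to\M_{p,d}$ are linear.
\item Whenever $Y\in\M_{m,k}$ and $Z\in\M_{n,k}$ have rank $k$ and $X=YZ^\top$, the matrices
\begin{gather*}
\mtx{M_1Y&\cdots&M_aY&M_1'Z&\cdots&M_b'Z&R&\delta(X)},\\
\mtx{N_1^\top Z&\cdots&N_a^\top Z&N_1'^\top Y&\cdots&N_b'^\top Y&\eta(X)&S}
\end{gather*}
have full column rank $h$.
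\end{enumerate}
\end{theorem}

In particular, the behavior of $\phi$ at rank $k$ controls it at every rank:
\[
\rank\phi(X)\le(a+b)\rank X+c+d\qquad(X\in\M_{m,n}).
\]
The compressions are the maps \eqref{eq:form} with $a=b=0$ and $c+d$ equal to the upper rank.

\subsection{Rank-$k$ preservers and the case $h\le k$}

For $z\in\K^n$, let $W(z):\K^n\to\bigwedge^2\K^n$ be the map $y\mapsto z\wedge y$. It has rank $n-1$ when $z\ne0$. Preservers built from $W$ appear in \cite{HT} for $k=2$ and in \cite{Huang} for every $k$. The next theorem shows that they are the only exceptions. By transposing the source, we may assume $m\le n$.

\begin{theorem}\label{thm:low}
Let $h\le k\le m\le n$ and $h<n$. If $h=n-1$, assume that $\K$ has characteristic zero. A linear map $\phi:\M_{m,n}(\K)\to\M_{p,q}(\K)$ is a $(k,h)$-preserver if and only if it has one of the following forms.
\begin{enumerate}
\item $h=k$ and $\phi(X)=MXN$, where $M$ has full column rank and $N$ has full row rank.
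\item $h=k$ and $\phi(X)=MX^\top N$, with the same conditions on $M$ and $N$.
\item $\phi(X)=R\,\eta(X)^\top+\delta(X)S^\top$ as in \eqref{eq:form}, where $c+d=h$ and both $\mtx{R&\delta(X)}$ and $\mtx{\eta(X)&S}$ have rank $h$ whenever $\rank X=k$.
\item $k=m$, $n=h+1\ge3$, and $\phi$ or $\phi^\top$ is
\[
X\longmapsto M\,W(z(X))\,N.
\]
Here $N$ is surjective and $\ker M$ contains no nonzero decomposable bivector. Moreover, $z(X)=X^\top u$ for a fixed $u\ne0$, or $m=n$ and $z(X)=Xv$ for a fixed $v\ne0$.
\end{enumerate}
\end{theorem}

The hypothesis $h<n$ excludes only $m=n=k=h$. Over other fields we have the following result.

\begin{theorem}\label{thm:field}
Let $|\F|>k$ and $\max\{m,n\}\ge2k$. A linear map $\phi:\M_{m,n}(\F)\to\M_{p,q}(\F)$ is a rank-$k$ preserver if and only if it has form (1), (2), or (3) of Theorem~\ref{thm:low} with $h=k$.
\end{theorem}

\subsection{Examples}

\begin{example}
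Every quadruple $(a,b,c,d)$ occurs. Take the block diagonal sum of $a$ copies of $X$, $b$ copies of $X^\top$, $c$ copies of the row $\operatorname{vec}(X)^\top$, and $d$ copies of the column $\operatorname{vec}(X)$.

The terms in \eqref{eq:form} need not occupy separate blocks. The map
\[
\M_{m,n}\longrightarrow\M_{m+1,n+1},\qquad X\longmapsto\mtx{X&0\\0&0}+\mtx{0&0\\0&X},
\]
is a $(1,2)$-preserver, since a nonzero vector and its shift are linearly independent. For $m,n\ge2$, its target is too small to contain the block diagonal sum of two copies of $X$.
\end{example}

\begin{example}\label{ex:sharp}
The bound $h+2$ in Theorem~\ref{thm:main} cannot be replaced by $h+1$ for any $h\ge2$. First, $W$ on $\K^{h+1}$ is not a compression. Indeed, the kernels $\K z$ span $\K^{h+1}$ and the images $z\wedge\K^{h+1}$ have zero intersection. By \eqref{eq:tight}, a compression pair would have $\codim A_1=\dim B_1=0$.

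Now let $m=h+1$, let $n$ be arbitrary, and let $x_1,\ldots,x_n$ be the columns of $X$. The map
\[
\phi(X)=\mtx{W(x_1)&\cdots&W(x_n)}
\]
sends $yz^\top$ to $z^\top\otimes W(y)$, so it is a $(1,h)$-preserver. A map as in Theorem~\ref{thm:main} with $k=1$ restricts to a compression on the matrices $ye_1^\top$. Hence $\phi$ is not of that form.

Similarly, for $k\ge2$, the map $X\mapsto W(X^\top u)$ on $\M_{k,k+1}$ is a rank-$k$ preserver. It is not a compression, and it is not standard because it sends a rank-one matrix to rank $k$. For $k=2$, it shows that the bound in Theorem~\ref{thm:field} is attained.
\end{example}

\subsection{Auxiliary lemmas}

We work over $\K$ and identify $\M_{m,n}$ with its dual by the pairing $\operatorname{tr}(F^\top X)$. Call a subspace $T\subseteq\M_n$ \emph{special} if
\[
T^\perp=\{yv^\top:y\in H\}\qquad\text{or}\qquad T^\perp=\{uy^\top:y\in H\}
\]
for a hyperplane $H\subset\K^n$ and a nonzero vector $v$ or $u$. It then has codimension $n-1$, and it contains, respectively,
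\[
L_v=\{X:Xv=0\}\qquad\text{or}\qquad L^u=\{X:u^\top X=0\}.
\]
In codimension at most $n-2$, the irreducibility in the next lemma is part of Eisenbud's theory of linear sections \cite{Eisenbud}. We include a proof because we also need codimension $n-1$.

\begin{lemma}\label{lem:det}
Let $n\ge2$, and let $T\subseteq\M_n$ be a nonspecial subspace of codimension at most $n-1$. Then $\det|_T$ is irreducible. Consequently, if a linear map $\phi$ on $\M_n$ has rank $r$ at every invertible matrix and $1\le r<n$, then $T$ contains a regular pencil.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:large}, $\det|_T\ne0$. Put $\nu=\dim T$ and
\[
\mathcal I=\{(X,[v])\in T\times\PP^{n-1}:Xv=0\}.
\]
Let $G$ be an irreducible component of the hypersurface $\det|_T=0$. Choose an irreducible component $\widetilde G$ of $\mathcal I$ mapping onto $G$. Let $\Gamma$ be the closure of its image in $\PP^{n-1}$, and put $j=\dim\Gamma+1$. Since $\dim\widetilde G\ge\nu-1$, the theorem on fiber dimension gives $\dim Tv\le j$ for $[v]\in\Gamma$. The space $T^\perp$ contains $uv^\top$ for every $u\perp Tv$, and $\Gamma$ contains $j$ independent vectors. Hence
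\[
j(n-j)\le\dim T^\perp\le n-1.
\]

If $j=1$, then $T$ is special. Suppose that $j=n-1$. Then $T^\perp$ has a basis $u_iv_i^\top$, $1\le i\le n-1$, with independent $v_i$. Each $[v]\in\Gamma$ admits a nonzero $uv^\top\in T^\perp$. Thus $\Gamma$ lies in, and so equals, the hyperplane spanned by the $v_i$. Taking $v=\sum v_i$ shows that the $u_i$ are proportional, and $T$ is again special. Therefore $j=n$.

The open set $\Omega=\{[v]:Tv=\K^n\}$ is nonempty, since otherwise $\dim T^\perp\ge n$. Over $\Omega$, the variety $\mathcal I$ is a vector bundle with irreducible total space of dimension $\nu-1$. Its closure must be $\widetilde G$, so $G$ is the only component. Since $\dim\widetilde G=\dim G$, a general $X\in G$ has a one-dimensional kernel $\K v$, with $[v]\in\Omega$. The differential of the determinant at $X$ is $Y\mapsto u^\top Yv$ for some $u\ne0$, and this does not vanish on $T$. Thus $\det|_T$ has no repeated factor and is irreducible.

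An irreducible common factor of the $r\times r$ minors of $\phi|_T$ would divide $\det|_T$ and have degree at most $r<n$. So there is none. The nonregular elements therefore have codimension at least two in $T$, and a general pencil in $T$ is regular.
\end{proof}

\begin{lemma}\label{lem:GL}
Let $\phi:\M_n\to\Hom(A,B)$ be linear, of rank $r\ge1$ at every invertible matrix.
\begin{enumerate}
\item If $r\le n-2$, then $\phi$ is a compression.
\item Suppose that $r=n-1$ and $\phi$ is not a compression. Then $n\ge3$, and $\phi(X)=\omega(Xv)$ or $\phi(X)=\omega(X^\top u)$, where $\omega$ is linear and has rank $n-1$ at every nonzero vector. In characteristic zero, $\omega$ or $\omega^\top$ is $z\mapsto MW(z)N$, with $M,N$ as in Theorem~\ref{thm:low}(4).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:det} and Theorem~\ref{thm:pencil}. In (2), we have $r\ge2$ because $\phi$ is not a compression. For the same reason, neither the image nor the kernel of $\phi(X)$ is constant on $\GL_n$. Moreover,
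\begin{equation}\label{eq:nocommon}
\bigcap_{X\in\GL_n}\Ima\phi(X)=0.
\end{equation}
Otherwise the quotient of $\phi$ by a common vector would have rank $n-2$ on $\GL_n$. It would be a compression by (1), and so would $\phi$.

Fix $X_0\in\GL_n$, and take $T,A_1,B_1$ from Lemma~\ref{lem:strip}. As $\phi$ is not a compression, $T\ne\M_n$, and $\lambda\phi(\M_n)A_1\ne0$ for all $\lambda$ in a dense subset of $B_1^\perp$. For such $\lambda$, Lemmas~\ref{lem:strip} and~\ref{lem:det} show that $T_\lambda$ is special. Fix a nonzero $F\in T^\perp$. Since $F\in T_\lambda^\perp$, we have $F=uv^\top$, and $T_\lambda$ contains $L_v$ or $L^u$. Each alternative imposes a linear condition on $\lambda$. Hence for $L=L_v$ or $L=L^u$ we have $\lambda\phi(L)=0$ for all $\lambda\in B_1^\perp$. Thus
\[
\phi(L)A\subseteq B_1\subseteq\Ima\phi(X_0).
\]
This holds for each $X_0$, with $L$ depending on $X_0$. After transposing the source if necessary, the closed set
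\[
\{(X,[v])\in\GL_n\times\PP^{n-1}:\phi(L_v)A\subseteq\Ima\phi(X)\}
\]
therefore has an irreducible component $\mathcal Y$ that maps onto $\GL_n$.

We claim that $[v]$ is constant on $\mathcal Y$. Suppose not, and take two general points $(X,[v])$ and $(X',[v'])$ of $\mathcal Y$. Then $v,v'$ are independent, and $\Ima\phi(X)\ne\Ima\phi(X')$. Consider a matrix $X''$ with
\[
X''v\in\K Xv,\qquad X''v'\in\K X'v'.
\]
It belongs to $\K X+L_v$ and to $\K X'+L_{v'}$. Hence $\Ima\phi(X'')$ lies in both images, and $\rank\phi(X'')<r$. In particular, no such $X''$ is invertible, so $Xv$ and $X'v'$ are proportional.

It follows that $[Xv]$ is a constant point $[w]$ on $\mathcal Y$. Then $[v]=[X^{-1}w]$, so $(v,v')$ is a general pair of vectors. Passing to the closure, we find that $\rank\phi(X'')<r$ whenever $X''$ maps a two-dimensional subspace into $\K w$. These matrices form an irreducible variety $\mathcal V$ whose ideal is generated by the maximal minors of a generic $(n-1)\times n$ matrix \cite{BV}. No nonzero form of degree less than $r$ vanishes on $\mathcal V$.

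The matrix of $r\times r$ minors of $\phi(X)$ has rank one. By unique factorization it equals $f(X)g(X)^\top$, where $f,g$ are vectors of forms whose degrees add up to $r$. One of them vanishes on $\mathcal V$, so the other is constant. At regular points, $f$ and $g$ are Pl\"ucker vectors of the column and row spaces of $\phi(X)$. The image or kernel is therefore constant, a contradiction. This proves the claim.

By \eqref{eq:nocommon}, $\phi(L_v)=0$. Thus $\phi(X)=\omega(Xv)$, where $\omega(z)$ has rank $r$ for every $z\ne0$.

Assume now that the characteristic is zero. The image $E$ of $\omega:A\otimes\OO\to B\otimes\OO(1)$ is a bundle of rank $r$ on $\PP^r$. On a line its summands have degree $0$ or $1$, and the total degree is $c_1(E)$. So $E$ is uniform. If $E=\OO(1)^c\oplus\OO^d$, then the kernel of $A\to H^0(\OO^d)$ and the subspace $H^0(E(-1))\subseteq B$ form a compression pair, which is excluded.

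By Theorem~\ref{thm:EHS}, $E$ or $E^*(1)$ is therefore the twisted tangent bundle $(\K^n\otimes\OO)/\OO(-1)$. Replacing $\omega$ by $\omega^\top$ exchanges these cases, so assume the first. The sections of $E$ form the space $\K^n$, and the maps $E\to\OO(1)$ are the alternating forms on $\K^n$. Hence $\omega(z)=MW(z)N$. This has rank $n-1$ for every $z\ne0$ exactly when $N$ is onto and $M$ is injective on every $z\wedge\K^n$.
\end{proof}

\subsection{Proof of the classification of $(k,h)$-preservers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\phi$ has the form \eqref{eq:form} with $h=(a+b)k+c+d$, and call the two matrices in condition (2) $F$ and $G$. They have $h$ columns each, and $\phi(YZ^\top)=FG^\top$. Thus condition (2) is equivalent to $\phi$ being a $(k,h)$-preserver. It remains to construct the representation for a given $(k,h)$-preserver. Put $A=\K^q$ and $B=\K^p$.

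\medskip\noindent\emph{Step 1: two families of compression pairs.}
For $k$-dimensional subspaces $P\subseteq\K^m$ and $Q\subseteq\K^n$, put
\[
U_P=\{X:\col X\subseteq P\},\qquad U^Q=\{X:\row X\subseteq Q\},
\]
where $\col X$ and $\row X$ are the column and row spaces. Choose $X_0$ of rank $k$ with column space $P$. The map $G\mapsto X_0G$ takes $\M_n$ onto $U_P$ and takes invertible matrices to matrices of rank $k$. Since $h\le n-2$, Lemma~\ref{lem:GL}(1) gives a compression pair $(A_P,B_P)$ on $U_P$, with $\codim A_P+\dim B_P=h$. Likewise there is a compression pair $(A^Q,B^Q)$ on $U^Q$. If $k=\min\{m,n\}$, one of these spaces is $\M_{m,n}$, and we are done with $a=b=0$. Assume henceforth that $k<\min\{m,n\}$.

If $x\notin A_P$, then \eqref{eq:tight} shows that $\{X\in U_P:\phi(X)x\in B_P\}$ contains no matrix of rank $k$. Theorem~\ref{thm:large}, applied to $U_P\cong\M_{k,n}$, gives
\begin{equation}\label{eq:wide}
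\dim\big((\phi(U_P)x+B_P)/B_P\big)\ge n\qquad(x\notin A_P).
\end{equation}
Hence
\begin{equation}\label{eq:recoverA}
A_P=\{x:\phi(U_P)x\subseteq B'\}\quad\text{if }B'\supseteq B_P\text{ and }\dim(B'/B_P)<n.
\end{equation}
The same statement for $\phi^\top$ reads
\begin{equation}\label{eq:recoverB}
B_P=\phi(U_P)A'\quad\text{if }A'\subseteq A_P\text{ and }\dim(A_P/A')<n.
\end{equation}

Let $X$ have rank $k$ and column space $P$. We may take $B'=\Ima\phi(X)$ and $A'=\ker\phi(X)$ in these formulas, and we have $U_P=X\M_n$. This expresses $A_P$ as the kernel, and $B_P$ as the image, of a map of vector bundles on the irreducible variety of rank-$k$ matrices. The functions $\codim A_P$ and $\dim B_P$ are therefore lower semicontinuous. Their sum is $h$, so they are constant. Thus $A_P$ and $B_P$ form vector bundles on this variety, and the same holds for $A^Q$ and $B^Q$. Put $\alpha=\dim B_P$.

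\medskip\noindent\emph{Step 2: sums of column spaces.}
Let $P\subseteq P_0+P_1$, with all three subspaces of dimension $k$. Put
\[
A'=A_{P_0}\cap A_{P_1},\qquad B'=B_{P_0}+B_{P_1}.
\]
We claim that $A'\subseteq A_P$ and $B_P\subseteq B'$. Passing to $\phi^\top$ exchanges the two inclusions and replaces $\alpha$ by $h-\alpha$, so we may assume $2\alpha\le h$ for this claim.

Since $U_P\subseteq U_{P_0}+U_{P_1}$, we have $\phi(U_P)A'\subseteq B'$. Also $\dim B'\le2\alpha<n$, so \eqref{eq:wide} gives $A'\subseteq A_P$. The codimension of $A'$ in $A_P$ is at most $h-\alpha$. Hence \eqref{eq:recoverB} gives $B_P=\phi(U_P)A'\subseteq B'$, proving the claim. With \eqref{eq:recoverB}, we conclude for every value of $\alpha$ that
\begin{equation}\label{eq:sum}
A'\subseteq A_P,\qquad B_P=\phi(U_P)A'.
\end{equation}

\medskip\noindent\emph{Step 3: the fixed rows and columns.}
We show that $A_P+A^Q$ is independent of $P$ and $Q$. Fix $Q$, and call a pencil in $U^Q$ \emph{full} if all its nonzero elements have rank $k$. The matrices of smaller rank have codimension $m-k+1\ge2$ in $U^Q$. A given matrix of rank $k$ therefore spans a full pencil with a general element of $U^Q$. In particular, any two matrices of rank $k$ in $U^Q$ are joined by a chain of two full pencils.

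Let $X_0,X_1$ span a full pencil $\Pi$. Put $P_i=\col X_i$ and $A'=A_{P_0}\cap A_{P_1}$, and take $x\in A_{P_0}$. By \eqref{eq:sum}, there are $G_i\in\M_n$ and $x_i\in A'$ such that
\[
\phi(X_0)x=\sum_i\phi(X_0G_i)x_i.
\]
Define the linear map $\sigma(X)=\sum_i\phi(XG_i)x_i$ on $\Pi$. For nonzero $X\in\Pi$, the space $P=\col X$ lies in $P_0+P_1$. Hence \eqref{eq:sum} and \eqref{eq:tight} give
\[
\sigma(X)\in B_P=\phi(X)A_P.
\]
The map $A/A^Q\to B/B^Q$ induced by $\phi(X)$ is injective. By Lemma~\ref{lem:line}(2), the preimage of $\sigma(X)+B^Q$ does not depend on $X$. At $X_0$ it is $x+A^Q$, and at $X_1$ it is represented by an element of $A_{P_1}$. Thus $A_{P_0}\subseteq A_{P_1}+A^Q$.

Using chains of full pencils, we see that $A_P+A^Q$ is independent of $P$. Transposing the source shows that it is independent of $Q$. Applying this also to $\phi^\top$, we obtain fixed subspaces
\[
A_*=A_P+A^Q,\qquad B_*=B_P\cap B^Q.
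\]
Put $c=\dim B_*$ and $d=\codim A_*$.

\medskip\noindent\emph{Step 4: splitting the remaining block.}
Write bars for images in $\bar B=B/B_*$, and let $\bar\phi(X):A_*\to\bar B$ be induced by $\phi(X)$. Suppose that $X$ has rank $k$, column space $P$, and row space $Q$. By \eqref{eq:tight}, $\phi(X)A_*=B_P+B^Q$ and $\ker\phi(X)\subseteq A_*$. Consequently
\begin{equation}\label{eq:count}
\Ima\bar\phi(X)=\bar B_P\oplus\bar B^Q,\qquad h=\dim\bar B_P+\dim\bar B^Q+c+d.
\end{equation}
Let $\phi_1(X)$ and $\phi_2(X)$ be the components of $\bar\phi(X)$ in these two summands. Then $\phi_1(X)$ has image $\bar B_P$ and kernel $A^Q$, while $\phi_2(X)$ has image $\bar B^Q$ and kernel $A_P$. By Step~1, both are morphisms on the variety of rank-$k$ matrices, homogeneous of degree one.

We check that they extend to linear maps on $\M_{m,n}$. The function $\phi_1(YZ^\top)$ is defined for $Y\in\M_{m,k}$ and $Z\in\M_{n,k}$ of rank $k$. The excluded pairs have codimension at least two, so this function is a polynomial. By homogeneity it is bilinear, say $\sum_{i,j}\beta_{ij}(y_i,z_j)$ in terms of the columns of $Y$ and $Z$. It is invariant under $(Y,Z)\mapsto(YG,Z(G^{-1})^\top)$ for $G\in\GL_k$. Diagonal $G$ show that $\beta_{ij}=0$ for $i\ne j$, and permutation matrices show that the $\beta_{ii}$ coincide. Thus it is a linear function of $YZ^\top=\sum_iy_iz_i^\top$.

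The maps $\phi_1,\phi_2$ are now linear. Since the matrices of rank $k$ span $\M_{m,n}$, we have $\bar\phi=\phi_1+\phi_2$ everywhere.

\medskip\noindent\emph{Step 5: counting the terms.}
Like any linear map between matrix spaces, $\phi_1$ can be written as
\[
\phi_1(X)=\sum_{i=1}^aM_iXN_i
\]
with linearly independent maps $M_i:\K^m\to\bar B$ and linearly independent maps $N_i:A_*\to\K^n$. We show that $\dim\bar B_P=ak$.

By linearity, $\phi_1(U_P)A_*\subseteq\bar B_P$. In particular,
\[
\sum_i(z^\top N_ix)M_iy\in\bar B_P\qquad(y\in P,\ z\in\K^n,\ x\in A_*).
\]
The vectors $(z^\top N_ix)_i$ span $\K^a$, because the $N_i$ are independent. Hence $\bar B_P=\sum_iM_iP$.

To see that this sum has dimension $ak$, suppose that $\sum_iM_iy_i=0$ with $y_i\in P$. Choose $X_0$ with column space $P$, let $Q$ be its row space, and write $y_i=X_0w_i$. The linear map $\sigma(X)=\sum_iM_iXw_i$ vanishes at $X_0$. For $X\in U^Q$ of rank $k$, we have $\sigma(X)\in\Ima\phi_1(X)$, and $\phi_1(X)$ is injective on $A_*/A^Q$. By Lemma~\ref{lem:line}(2), the preimage of $\sigma(X)$ is constant on every full pencil. Therefore $\sigma=0$ on $U^Q$. Evaluating at $yz^\top$ gives
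\[
\sum_i(z^\top w_i)M_iy=0\qquad(y\in\K^m,\ z\in Q).
\]
As the $M_i$ are independent, each $w_i$ is annihilated by $Q$. Hence $y_i=X_0w_i=0$, as required.

Transposing the source gives $\phi_2(X)=\sum_{j=1}^bM_j'X^\top N_j'$ with $\dim\bar B^Q=bk$. Now \eqref{eq:count} yields $h=(a+b)k+c+d$. Lift the left factors to maps into $B$, and extend the right factors to $A$. After subtracting the two sums from $\phi(X)$, the remainder carries $A_*$ into $B_*$. It therefore equals $R\,\eta(X)^\top+\delta(X)S^\top$, where the columns of $R$ and $S$ are bases of $B_*$ and $A_*^\perp$. This is \eqref{eq:form}.
\end{proof}

\subsection{Proofs for rank-$k$ preservers and the case $h\le k$}

The listed forms are preservers. This is clear for (1) and (2). For (3), the factorization
\[
\phi(X)=\mtx{R&\delta(X)}\mtx{\eta(X)&S}^\top
\]
shows that the stated rank conditions are necessary and sufficient. For (4), observe that $z(X)\ne0$ when $\rank X=m$.

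We also note that a standard map that preserves rank $k$ has form (1) or (2). Indeed, if a factor lacked the stated rank, some input of rank $k$ would lose rank.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $\phi$ be a $(k,h)$-preserver. By density, $\rank\phi(X)\le h$ whenever $\rank X\le k$. Theorem~\ref{thm:LH}, applied at rank $h$, shows that $\phi$ is standard or has upper rank $h$. A standard map of upper rank greater than $h$ does not send all matrices of rank $h+1$ to rank at most $h$. In that case $h=k$, and we have form (1) or (2). We may thus assume that $\phi$ has upper rank $h$, and also that $h\ge2$. Every matrix of rank $k$ is then regular.

Suppose first that $k<m$. Let $T\subseteq\M_{m,n}$ be a proper subspace of codimension at most $h$, and fix a nonzero $F\in T^\perp$. Since $2\le k<m$, there is $G\in\M_{m,n}$ of rank $k$ with
\[
G^\top F=0\ \text{ if }\rank F=1,\qquad \rank G^\top F\ge2\ \text{ if }\rank F\ge2.
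\]
The subspace $\widetilde T=\{X\in\M_n:GX\in T\}$ has annihilator $G^\top T^\perp$, so its codimension is at most $h\le n-1$. It is not special. In the first case its codimension is at most $n-2$, and in the second its annihilator contains a matrix of rank greater than one.

The map $X\mapsto\phi(GX)$ has rank $h$ on $\GL_n$. By Lemma~\ref{lem:det}, it has a regular pencil in $\widetilde T$. Multiplying by $G$ gives a regular pencil for $\phi$ in $T$. Theorem~\ref{thm:pencil} now shows that $\phi$ is a compression, which is form (3).

Suppose next that $k=m$. Let $\pi:\M_n\to\M_{m,n}$ retain the first $m$ rows, and apply Lemma~\ref{lem:GL} to $\phi\circ\pi$. If this map is a compression, so is $\phi$. Otherwise $h=n-1$, and $\phi(\pi(X))$ equals $\omega(Xv)$ or $\omega(X^\top u)$. The map $\omega$ is injective, and $\phi\circ\pi$ vanishes on $\ker\pi$. In the first case this forces $m=n$. In the second it forces the last $n-m$ coordinates of $u$ to vanish. We obtain form (4).
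\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $\phi$ preserve rank $k$. Since $|\F|>k$, Theorem~\ref{thm:LH} applies, so $\phi$ has form (1) or (2) or has upper rank $k$. In the last case every matrix of rank $k$ is regular. As $2k-1<\max\{m,n\}$, Theorem~\ref{thm:large} supplies such a matrix in every subspace of codimension at most $2k-1$. By Theorem~\ref{thm:robust}, $\phi$ is a compression and has form (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atkinson} M. D. Atkinson, Primitive spaces of matrices of bounded rank II, \emph{J. Austral. Math. Soc. Ser. A} 34 (1983), 306--315.

\bibitem{Beasley} L. B. Beasley, Linear operators on matrices: the invariance of rank-$k$ matrices, \emph{Linear Algebra Appl.} 107 (1988), 161--167.

\bibitem{BL} L. B. Beasley and T. J. Laffey, Linear operators on matrices: the invariance of rank-$k$ matrices, \emph{Linear Algebra Appl.} 133 (1990), 175--184.

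\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{EGOW} K. Efremenko, A. Garg, R. Oliveira, and A. Wigderson, Barriers for rank methods in arithmetic complexity, \emph{Proc. ITCS 2018}.

\bibitem{Eisenbud} D. Eisenbud, Linear sections of determinantal varieties, \emph{Amer. J. Math.} 110 (1988), 541--575.

\bibitem{EH} D. Eisenbud and J. Harris, Vector spaces of matrices of low rank, \emph{Adv. Math.} 70 (1988), 135--155.

\bibitem{EHS} G. Elencwajg, A. Hirschowitz, and M. Schneider, Les fibr\'es uniformes de rang au plus $n$ sur $\mathbf P_n(\mathbf C)$ sont ceux qu'on croit, in \emph{Vector Bundles and Differential Equations}, Progr. Math. 7, Birkh\"auser, 1980, 37--63.

\bibitem{Flanders} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem{HL} Hang Huang and J. M. Landsberg, On linear spaces of matrices of bounded rank, arXiv preprint, 2023.

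\bibitem{Huang} Huajun Huang, Linear rank-$k$ nonincreasing and preserving maps, arXiv:2611.31807, 2026.

\bibitem{HT} Huajun Huang and M.-C. Tsai, Linear rank nonincreasing and preserving maps between matrix spaces, arXiv preprint, October 2026.

\bibitem{LiPierce} C.-K. Li and S. Pierce, Linear preserver problems, \emph{Amer. Math. Monthly} 108 (2001), 591--605.

\bibitem{LRS} C.-K. Li, L. Rodman, and P. \v Semrl, Linear transformations between matrix spaces that map one rank specific set into another, \emph{Linear Algebra Appl.} 357 (2002), 197--208.

\bibitem{Loewy} R. Loewy, Linear mappings which are rank-$k$ nonincreasing, \emph{Linear Multilinear Algebra} 34 (1993), 21--32.

\bibitem{MM} M. Marcus and B. N. Moyls, Transformations on tensor product spaces, \emph{Pacific J. Math.} 9 (1959), 1215--1221.

\bibitem{Sato} E. Sato, Uniform vector bundles on a projective space, \emph{J. Math. Soc. Japan} 28 (1976), 123--132.

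\bibitem{dSPrank} C. de Seguins Pazzis, On the matrices of given rank in a large subspace, \emph{Linear Algebra Appl.} 435 (2011), 147--151.

\bibitem{dSPlld} C. de Seguins Pazzis, Local linear dependence seen through duality II, arXiv:1306.5722.

\end{thebibliography}

\end{document}
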